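# Quantum quench dynamics of a one-dimensional Fermi gas: derivation of the Luttinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Luttinger-model description of an interaction quench is derived from the Schrödinger dynamics of spinless fermions with parabolic dispersion and a repulsive potential of range $R$. The coupling strength and the volume are arbitrary, and the only small parameter is $1/k_FR$. We prove that the joint statistics of density and current follow the Luttinger dynamics with an error of order $(1+v_Ft/R)^{3/2}/k_FR$. All equal-time fermion correlation functions near the Fermi points converge to their Luttinger values, uniformly for $v_Ft/R\ll(k_FR)^{2/3}$. The gas therefore has a prethermal plateau of polynomial length. It is described by the generalized Gibbs ensemble, with the non-equilibrium exponents found for the Luttinger model by Iucci and Cazalilla.

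## I. INTRODUCTION

An isolated quantum system whose Hamiltonian is changed suddenly need not thermalize during an experiment. Integrable systems typically relax to a generalized Gibbs ensemble (GGE), which remembers many conserved quantities [1]. Nearly integrable systems are expected to do the same for a long but finite time, a phenomenon called prethermalization [2,3]. Much of what is known about this comes from solvable models, and one must ask whether physical Hamiltonians follow them.

The standard example in one dimension is the Luttinger model (LM). Cazalilla [4] and Iucci and Cazalilla [5] computed its correlations after the interactions are switched on. They found that the jump in the momentum distribution decays as a power of time. The stationary correlations have exponents different from those of the ground state, and a GGE reproduces them. Rentrop, Schuricht and Meden later kept the full momentum dependence of the interaction [6], and inhomogeneous initial states were treated rigorously [7,8]. Ref. [9] reviews the subject.

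These results assume a linear dispersion. Since a quench injects a finite energy density, the renormalization group does not justify applying them to a real gas. Iucci and Cazalilla left this question open and proposed long-range interactions as the most promising case. This is the regime of Tomonaga's original argument [10].

The evidence obtained since then is numerical or approximate. Karrasch *et al.* found Luttinger behavior in lattice simulations [11], while other studies reported deviations [12]. The kinetic theory of Buchhold, Heyl and Diehl has band curvature setting in at times of order $mR^2/\hbar$ [13].

The closest rigorous results concern other regimes. They include bosonized dynamics on a fixed three-dimensional torus [14], the Hartree dynamics of extended dense gases [15], and the response of weakly interacting chains to weak, slowly varying perturbations [16]. We know of no derivation of the LM quench, or of its GGE, from a gas with a curved band.

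In this article we give such a derivation. It needs neither weak coupling nor integrability of the gas. We use the exact density–current algebra of Dashen and Sharp [17] and control its nonlinear terms by energy conservation alone. Fermion correlations are then recovered by localization in Fock space [18] and smooth kink operators [19]. Local energies, Pauli bounds and Fock-space localization also underlie the recent Lieb–Robinson bound of Lemm, Lu and Singh [20], which we do not use.

Section II defines the gas, recalls the LM solution and states the theorems. Section III deduces the GGE plateau. Section IV discusses experiments and limitations. The proofs are in Appendixes A to C.

## II. THE FERMI GAS AND ITS LUTTINGER MODEL

Consider spinless fermions of mass $m$ on a ring of length $L$, with antiperiodic boundary conditions and $k_F\in(2\pi/L)\mathbb N$. The pair potential has Fourier transform $\hat V(q)=\pi\hbar v_F\,u(qR)$. We set $\hbar=v_F=R=1$, so that $m=k_F$, and write
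$$\varepsilon=1/k_F\le1 .$$
The function $u$ stays fixed as $\varepsilon\to0$. We assume throughout that $V$ is even and
$$u\ge0,\qquad |V^{(n)}(x)|\le C_n(1+|x|)^{-3}\quad(n\ge0).\tag{1}$$

Let $h(k)=\varepsilon(k^2-k_F^2)/2$ and $h_\pm=\max(\pm h,0)$. Let $\delta\rho=\rho-k_F/\pi$, and let $V_L$ be the periodized potential. The Hamiltonian is $H=H_0+U$, where
$$H_0=\sum_k\big[h_+(k)c_k^\dagger c_k+h_-(k)c_kc_k^\dagger\big],\qquad U=\frac12\iint V_L(x-y)\,\delta\rho(x)\,\delta\rho(y).\tag{2}$$
Both terms are nonnegative. $H$ differs from $\sum_ip_i^2/2m+\sum_{i<j}V_L(x_i-x_j)$ only by a function of the particle number $N$.

For a pair $F=(a,b)$ of real test functions, periodized if necessary, define
$$X(F)=\delta\rho(a)+j(b),\qquad W(F)=e^{iX(F)}.$$
Here $\delta\rho(a)=\int a\,\delta\rho$, and $j(b)=\frac\varepsilon2\sum_i\{b(x_i),p_i\}$ is the current. The averages of the $W(F)$ contain the full statistics of density and current.

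### A. Bosonization solution of the LM

The associated LM has linear branches $\alpha=r,l$, with $s_r=-s_l=1$. Its interaction is $U$, with $\delta\rho=J_r+J_l$ the sum of the chiral densities [21]. The counterpart of $X(F)$ is
$$X_{\rm LM}(F)=J_r(f_r)+J_l(f_l),\qquad f_\alpha=a+s_\alpha b .$$
It evolves into $X_{\rm LM}(F_t)$, where $\partial_ta_t=(1+u(-i\partial_x))\partial_xb_t$ and $\partial_tb_t=\partial_xa_t$. With $K(q)=[1+u(q)]^{-1/2}$ and $\omega(q)=q/K(q)$, the solution is
$$\hat a_t=\hat a\cos\omega t+iK^{-1}\hat b\sin\omega t,\qquad \hat b_t=\hat b\cos\omega t+iK\hat a\sin\omega t.\tag{3}$$

Start from the free state at temperature $T\ge0$ and let $L\to\infty$. Then $X_{\rm LM}(F)$ is Gaussian at time $t$, with variance
$$\Gamma_t(F)=\frac1{2\pi^2}\int_0^\infty dq\,q\coth\frac q{2T}\,\big(|\hat a_t|^2+|\hat b_t|^2\big).\tag{4}$$
Let $\Gamma_{\rm vac}$ be its value at $t=T=0$, and put $\Delta_t=\Gamma_t-\Gamma_{\rm vac}$. By (1) and (3), the multipliers in the quadratic form $\Delta_t$ are bounded and decay faster than any power of $q$, uniformly in $t$.

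Consider a product $\prod_i\psi^{\nu_i}_{\alpha_i}(x_i)$, where $\nu_i=+1$ denotes creation and $\nu_i=-1$ annihilation. Call it *neutral* if $\sum_{\alpha_i=\alpha}\nu_i=0$ for both branches. Other products have zero average. For neutral products, bosonization gives
$$G_t(\mathbf x)=G_{\rm vac}(\mathbf x)\,e^{-\Delta_t(F_{\mathbf x})/2}.\tag{5}$$
Here $G_{\rm vac}$ is the free ground-state correlator, and $F_{\mathbf x}$ is the pair with
$$f_\alpha(y)=2\pi s_\alpha\sum_{\alpha_i=\alpha}\nu_i\,\theta(y-x_i).$$

For $\psi_r^\dagger(x)\psi_r(0)$ at $T=0$, this is the result of Refs. [5,6]:
$$G_t(x)=\frac{i}{2\pi(x+i0)}\exp\Big[-\int_0^\infty\frac{dq}q\,\gamma^2(q)(1-\cos qx)(1-\cos2\omega t)\Big],\tag{6}$$
where $\gamma^2=(K-K^{-1})^2/4$.

### B. Suddenly turning on the interactions

From now on, $\langle\cdots\rangle_t$ is an average in the gas (2), evolved exactly with $H$.

**Theorem 1.** *Fix $F\in C_c^\infty(\mathbb R;\mathbb R^2)$ and $e_0>0$. There is a constant $C$, depending only on $V$, $F$ and $e_0$, such that the following holds for all $\varepsilon\le1$, $L\ge20$ and $t\ge0$.*

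*(a) For every translation-invariant initial state with $\langle H_0\rangle_0\le e_0L$,*
$$|\langle W(F)\rangle_t-\langle W(F_t)\rangle_0|\le C\varepsilon\,t\,(1+t)^{1/2}.$$

*(b) If the initial state is the Fermi sea, then*
$$|\langle W(F)\rangle_t-e^{-\Gamma_{t,L}(F)/2}|\le C\varepsilon(1+t)^{3/2},$$
*where $\Gamma_{t,L}(F)=(\pi L)^{-1}\sum_{q>0}q(|\hat a_t|^2+|\hat b_t|^2)$ is the LM variance on the same ring.*

Part (a) assumes neither Gaussian statistics nor clustering. In particular, it covers quenches from translation-invariant ground states of other potentials obeying (1).

To state the result for fermions, let $\Psi(x)$ be the field of the gas, with $\Psi^{+1}=\Psi^\dagger$ and $\Psi^{-1}=\Psi$. For $\varphi_i\in C_c^\infty(\mathbb R)$ put
$$M=\prod_i\int dx\,\varphi_i(x)\,e^{i\nu_is_{\alpha_i}k_Fx}\,\Psi^{\nu_i}(x).$$
Let $G_t(M)$ be the LM correlator smeared with $\prod_i\varphi_i(x_i)$.

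**Theorem 2.** *Let the initial state be proportional to $e^{-H_0/T}$, with $T\ge0$ fixed (the Fermi sea if $T=0$). Suppose $\varepsilon t_\varepsilon^{3/2}\to0$. Then, for every $M$,*
$$\lim_{\varepsilon\to0}\ \sup_{0\le t\le t_\varepsilon}\ \limsup_{L\to\infty}\ |\langle M\rangle_t-G_t(M)|=0 .$$
*The same holds for $\langle W(F)\rangle_t-e^{-\Gamma_t(F)/2}$.*

The origin of the time scale is simple. The Heisenberg equation for $X(F)$ differs from the LM equation by $\varepsilon$ times an operator controlled by the local excitation energy. In a homogeneous state, this energy stays bounded for all times. The error is weighted by an $L^1$-type norm of $F_t$, which grows at most like $t^{1/2}$ as the packet spreads. Integration in time gives $\varepsilon t^{3/2}$.

## III. LONG-TIME DYNAMICS AND THE GENERALIZED GIBBS ENSEMBLE

The GGE of Ref. [5] is the Gaussian state in which the normal modes of the LM keep their initial occupations,
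$$2n(q)+1=\tfrac12(K+K^{-1})\coth(|q|/2T).$$
Its variance is
$$\Gamma_{\rm gG}(F)=\frac1{2\pi^2}\int_0^\infty dq\,q\,[2n(q)+1]\big(K|\hat a|^2+K^{-1}|\hat b|^2\big).\tag{7}$$
Its fermion correlators $G_{\rm gG}$ are given by (5), with $\Delta_t$ replaced by $\Gamma_{\rm gG}-\Gamma_{\rm vac}$.

**Corollary 3.** *In the setting of Theorem 2, suppose also that $t_\varepsilon\to\infty$ and that $\omega'(q)\ne0$ almost everywhere. Then, for every $M$,*
$$\lim_{\varepsilon\to0}\limsup_{L\to\infty}|\langle M\rangle_{t_\varepsilon}-G_{\rm gG}(M)|=0 .$$

*Proof.* Insert (3) into (4). The terms containing $\cos2\omega t$ and $\sin2\omega t$ vanish as $t\to\infty$. This follows from the Riemann–Lebesgue lemma, after changing variables on each interval where $\omega'\neq0$. The remaining terms give (7). Hence $e^{-\Delta_t(F_{\mathbf x})/2}$ converges locally uniformly with all its derivatives, and $G_t(M)\to G_{\rm gG}(M)$. Now apply Theorem 2. ∎

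The momentum distribution is a special case. The two-point choice of $M$ measures
$$L^{-1}\sum_p|\hat\varphi(p)|^2\langle c^\dagger_{k_F+p}c_{k_F+p}\rangle_t .$$
Occupations lie in $[0,1]$, and the functions $\hat\varphi$ are dense in Schwartz space. So the average occupation in any fixed window $p_1<k-k_F<p_2$ converges to its LM value.

At $T=0$ and fixed $t$, the limiting distribution is the Fourier transform of (6). It has a jump $Z(t)$, which decays as $t^{-\gamma^2(0)}$ [4,6]. On the plateau the density matrix is instead
$$G_{\rm gG}(x)=\frac{i}{2\pi(x+i0)}\exp\Big[-\int_0^\infty\frac{dq}q\gamma^2(q)(1-\cos qx)\Big],$$
and it decays as $|x|^{-1-\gamma^2(0)}$.

For $u(0)>0$, the exponent $\gamma^2(0)$ exceeds the ground-state value $[K(0)+K(0)^{-1}-2]/2$. The plateau is not thermal either, because $n(q)$ has a finite nonzero limit as $q\to0$. All these power laws refer to the limiting functions, with $\varepsilon\to0$ taken before $x\to\infty$ or $k\to k_F$.

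## IV. RELEVANCE TO EXPERIMENTS

Ref. [5] proposed a dipolar gas with $V(x)=g(x^2+R^2)^{-3/2}$. For $g>0$ its Fourier transform is $2g|q|K_1(|q|R)/R>0$, where $K_1$ is the modified Bessel function. Condition (1) holds, and $\omega$ is analytic and nonconstant for $q>0$. All our results therefore apply to this potential, for any value of $u(0)=2g/\pi\hbar v_FR^2$. The plateau includes the times
$$R/v_F\ll t\ll(R/v_F)(k_FR)^{2/3}.$$

The limit requires many particles within the range $R$. In a single-mode waveguide, where $R$ is the transverse width, $k_FR$ is at most of order one. A quantitative test would need a wider soft core.

We do not claim that the exponent $2/3$ is optimal. The curvature time of Ref. [13] corresponds to exponent $1$, which we do not reach in the thermodynamic limit. Theorem 2 gives no convergence rate, and we prove nothing about eventual thermalization.

In summary, the quench dynamics and the GGE of the LM describe a Fermi gas with a curved band and arbitrarily strong long-range repulsion. This holds for all equal-time correlation functions near the Fermi points, in infinite volume, over times growing as a power of $k_FR$.

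## APPENDIX A: CURRENT ALGEBRA AND LOCAL ENERGY

Constants $C$ are independent of $\varepsilon$, $L$ and $t$. Mixed states are treated as vectors by purification. We compute on smooth wave functions with bounded $N$, a domain preserved by $e^{-iHt}$ and $W(F)$. General states follow by truncation with spectral projections of $H$. This preserves translation invariance and does not increase $\langle H\rangle$.

### 1. Commutators

Define the smeared kinetic energy
$$\mathcal H[g]=\frac\varepsilon2\sum_i\big(p_ig(x_i)p_i-k_F^2g(x_i)\big)+\frac{k_F^2}{3\pi}\int g .$$
Since $L^{-1}\sum_kh_-(k)=k_F^2/3\pi+\pi/6L^2$, we have $H_0=\mathcal H[1]+\pi/6L$.

With $D_b=\{b,p\}/2$, the one-body identities are
$$i[D_b,g]=bg',\qquad i[D_b,D_g]=D_{bg'-gb'},\qquad i[pgp,a]=2D_{ga'},$$
$$i[D_b,pgp]=p(bg'-2b'g)p+\tfrac12(gb'')' .$$
For $\tilde F=(\tilde a,\tilde b)$ and $\sigma(\tilde F,F)=\pi^{-1}\int(\tilde ba'-b\tilde a')$, they give
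$$i[X(\tilde F),X(F)]=\sigma(\tilde F,F)+\varepsilon X(\tilde ba'-b\tilde a',\ \tilde bb'-b\tilde b'),\tag{A1}$$
$$i[\mathcal H[g],X(F)]=X(gb',ga')+\varepsilon\mathcal H[2gb'-g'b]-\tfrac{\varepsilon^2}4\delta\rho\big((gb'')'\big).\tag{A2}$$
In (A2) the constants of order $k_F$ cancel, because $\int(2gb'-g'b)=3\int gb'$.

Also $i[U,j(b)]=-\varepsilon\int b\,\rho\,(V_L'*\delta\rho)$. Writing $\varepsilon\rho=1/\pi+\varepsilon\delta\rho$ and using (A2) with $g=1$, we obtain
$$i[H,X(F_t)]=X(\partial_tF_t)+\varepsilon\mathcal R(b_t),\tag{A3}$$
where
$$\mathcal R(b)=2\mathcal H[b']-\tfrac\varepsilon4\delta\rho(b''')-Q(b),\qquad Q(b)=\iint b(x)V_L'(x-y)\,\delta\rho(x)\,\delta\rho(y).$$

### 2. Local bounds

For a smooth function $\eta$, let $c_k^\eta$ annihilate the wave function $\eta e_k$, where $e_k=e^{ikx}/\sqrt L$. Put
$$E(\eta)=\sum_k\big[h_+(k)\,c_k^{\eta\dagger}c_k^\eta+h_-(k)\,c_k^\eta c_k^{\eta\dagger}\big]\ge0 .$$
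This is the second quantization of $\eta h\bar\eta$, plus $\|\eta\|_2^2L^{-1}\sum_kh_-(k)$. For real $\eta$ we have $\eta p^2\eta=p\eta^2p-\eta\eta''$, so
$$E(\eta)=\mathcal H[\eta^2]-\frac\varepsilon2\delta\rho(\eta\eta'')+\frac1{2\pi}\int\eta'^2+\frac\pi{6L^2}\int\eta^2.\tag{A4}$$

Fix a smooth real $\chi$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$, with translates $\chi_y$. For a unit vector $\Phi$ define
$$\mathcal E(\Phi)=1+\sup_y\langle\Phi,E(\chi_y)\Phi\rangle .$$

In a translation-invariant state,
$$\langle E(\eta)\rangle=\frac{\langle H_0\rangle}L\int\eta^2+\frac{\varepsilon\langle N\rangle}{2L}\int\eta'^2 .\tag{A5}$$
Write $d_k=\big||k|-k_F\big|$ and note that $d_k\le2|h(k)|$. Separating the modes with $d_k\le1$ shows that $\varepsilon\langle N\rangle\le C(L+\langle H_0\rangle)$. Hence such states obey
$$\mathcal E\le C(1+\langle H_0\rangle/L).\tag{A6}$$

Divide the ring into $\lfloor L\rfloor$ equal cells $I_n$, and set $\|g\|_*=\sum_n\|g\|_{H^6(I_n)}$.

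**Lemma 4.** *For $O=\delta\rho(g)$, $j(g)$, $\mathcal H[g]$ or $Q(g)$,*
$$|\langle\Phi,O\Phi'\rangle|\le C\|g\|_*\,[\mathcal E(\Phi)\mathcal E(\Phi')]^{1/2}.$$
*Moreover, $\|\delta\rho(g)\Phi\|\le C\|g\|_*\mathcal E(\Phi)^{1/2}$ and $\langle\Phi,U\Phi\rangle\le CL\,\mathcal E(\Phi)$.*

*Proof.* **Step 1.** Let $\eta$ be real with $\|\eta\|_2,\|\eta\|_\infty\le C$. Put
$$N_+=\sum_{|k|>k_F}c_k^{\eta\dagger}c_k^\eta,\qquad N_-=\sum_{|k|<k_F}c_k^\eta c_k^{\eta\dagger},$$
so that $\delta\rho(\eta^2)=N_+-N_-$. Let $n_k=\|c_k^\eta\Phi\|^2$. Anticommuting once, and using $\|c_k^\eta\|^2=\|\eta\|_2^2/L$, we find
$$\langle N_+^2\rangle=\sum_{k,k'}\langle\eta e_k,\eta e_{k'}\rangle\langle c_k^{\eta\dagger}c_{k'}^\eta\rangle+\sum_{k,k'}\|c_k^\eta c_{k'}^\eta\Phi\|^2\le\|\eta\|_\infty^2\langle N_+\rangle+\frac{\|\eta\|_2^2}L\sum_{k,k'}\min(n_k,n_{k'}).$$
At most $2Ld_k/\pi$ of the momenta $k'$ satisfy $d_{k'}\le d_k$. The last sum is therefore at most $CL\sum_kd_kn_k\le CL\langle E(\eta)\rangle$. Holes are treated in the same way, so
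$$\langle N_\pm^2\rangle\le C(1+\langle E(\eta)\rangle).\tag{A7}$$
The operator $j(\eta^2)$ is $N_+-N_-$ with the $k$th term weighted by $\varepsilon k$. Since $|\varepsilon k|\le1+2|h(k)|$,
$$\pm j(\eta^2)\le N_++N_-+2E(\eta).\tag{A8}$$

**Step 2.** Let $g$ be real, supported in $[y-2,y+2]$, with $\|g\|_{H^2}\le1$. Shifting $p$ by $\kappa$ gives
$$E(\chi_ye^{i\kappa x})=E(\chi_y)-\kappa j(\chi_y^2)+\frac{\varepsilon\kappa^2}2\delta\rho(\chi_y^2)+\frac{\kappa^2}{2\pi}\int\chi^2 .$$
By Step 1, its average is at most $C(1+\kappa^2)\mathcal E$.

The quantity $\langle E(\eta)\rangle^{1/2}$ is a seminorm in $\eta$. The Fourier coefficients of $g$ satisfy $\sum_\kappa|g_\kappa|(1+|\kappa|)\le C$. Since $\chi_y\pm g=\chi_y(1\pm g)$, it follows that
$$\langle E(\chi_y\pm g)\rangle\le C\mathcal E .$$

**Step 3.** Write $g=\frac14[(\chi_y+g)^2-(\chi_y-g)^2]$. Equations (A7) and (A8) then bound $\delta\rho(g)$ and $j(g)$. By homogeneity,
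$$\|\delta\rho(g)\Phi\|\le C\|g\|_{H^2}\,\mathcal E(\Phi)^{1/2}\tag{A9}$$
for every $g$ supported in an interval of length $4$. Equation (A4) gives
$$\mathcal H[g]=\tfrac14[E(\chi_y+g)-E(\chi_y-g)]+\tfrac\varepsilon4\delta\rho(g'')-\tfrac\pi{6L^2}\int g,$$
and the Cauchy–Schwarz inequality for $E\ge0$ bounds $\mathcal H[g]$. General $g$ follow from a smooth partition of unity $\{\zeta_n\}$, with $\zeta_n$ supported in $I_n$ and its two neighbors.

**Step 4.** Expand $\zeta_n(x)g(x)V_L'(x-y)\zeta_{n'}(y)$ in a double Fourier series of period $4$. Multiply by cutoffs in $x$ and $y$ that equal $1$ on the supports of $\zeta_n$ and $\zeta_{n'}$.

Each term is a product of two smeared densities. By (A9), its matrix element is at most $C(1+\kappa^2)(1+\kappa'^2)[\mathcal E(\Phi)\mathcal E(\Phi')]^{1/2}$ times its coefficient. The weighted sum of the coefficients is bounded by the $H^6$ norm of the kernel. By (1), these norms sum over $n$ and $n'$ to at most $C\|g\|_*$. The same argument bounds $U$. ∎

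**Lemma 5.** *If $\|F\|_{C^9}\le B$ and $|\lambda|\le1$, then $\mathcal E(W(\lambda F)\Phi)\le C_B\,\mathcal E(\Phi)$.*

*Proof.* Put $f(\lambda)=\mathcal E(W(\lambda F)\Phi)$. By (A2) and Lemma 4, $|\partial_\lambda\langle\mathcal H[\chi_y^2]\rangle|\le C_Bf$. By (A4) and Lemma 4, $\langle\mathcal H[\chi_y^2]\rangle$ and $\langle E(\chi_y)\rangle$ differ by at most $Cf^{1/2}$. Thus
$$f(\lambda)\le Cf(0)+Cf(\lambda)^{1/2}+C_B\Big|\int_0^\lambda f\Big|,$$
and Grönwall's inequality applies. ∎

## APPENDIX B: DETAILS OF THE CALCULATION OF THE DENSITY AND CURRENT STATISTICS

### 1. Time evolution

Energy conservation, $U\ge0$, Lemma 4 and (A6) give
$$\langle H_0\rangle_t\le\langle H\rangle_0\le CL .$$
The state stays translation invariant, so $\mathcal E\le C$ at all times.

By (1) and (3), for $j=0,1$ and every $n$,
$$|\partial_q^j\hat F_t(q)|\le C_n(1+t)^j(1+|q|)^{-n}.$$
All $H^n$ and $C^n$ norms of $F_t$ are thus bounded uniformly in $t$ and $L$. On the line we also have $\|x\,\partial_x^nF_t\|_2\le C_n(1+t)$.

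Apply the Cauchy–Schwarz inequality to the sum over cells, with weight $1+x^2/(1+t)^2$, and then periodize. This gives
$$\|\partial_x^nF_t\|_*\le C_n(1+t)^{1/2}.\tag{B1}$$

By (A3) and Duhamel's formula,
$$\frac d{d\tau}\langle W(F_{t-\tau})\rangle_\tau=i\varepsilon\int_0^1d\lambda\,\big\langle W(\lambda F_{t-\tau})\,\mathcal R(b_{t-\tau})\,W((1-\lambda)F_{t-\tau})\big\rangle_\tau .$$
By Lemma 5, the vectors on both sides of $\mathcal R$ have bounded $\mathcal E$. Lemma 4 and (B1) bound the right-hand side by $C\varepsilon(1+t-\tau)^{1/2}$. Integrating over $0\le\tau\le t$ proves Theorem 1(a).

### 2. The initial state at zero temperature

We must evaluate $w(\lambda)=\langle W(\lambda F_t)\rangle_0$ uniformly in $t$. In the rest of this appendix we write $F$ for $F_t$.

Suppose that a complex pair $\tilde F$, with bounded Sobolev norms, satisfies
$$|\langle X(F)W\rangle_0-\langle[X(\tilde F),W]\rangle_0|\le r\tag{B2}$$
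for $W=W(\lambda F)$, $0\le\lambda\le1$. The products in (A1) have $\|\cdot\|_*\le C\|\tilde F\|_{H^7}\|F\|_{H^7}$. Equation (A1), Duhamel's formula and Lemmas 4 and 5 then give
$$w'(\lambda)=i\lambda\,\sigma(\tilde F,F)\,w(\lambda)+O(r+\varepsilon).\tag{B3}$$

For a symmetric set $\mathcal B$ of nonzero momenta, choose the chiral components of $\tilde F$ as
$$\hat{\tilde f}_\alpha(q)=\frac{\hat f_\alpha(q)}{1-e^{s_\alpha q/T}}\,\mathbf 1_{\mathcal B}(q).$$
Since $\sigma(\tilde F,F)=(2\pi)^{-1}\sum_\alpha s_\alpha\int\tilde f_\alpha f_\alpha'$, we get
$$i\sigma(\tilde F,F)=-\frac1{\pi L}\sum_{0<q\in\mathcal B}q\coth\frac q{2T}\,\big(|\hat a|^2+|\hat b|^2\big).\tag{B4}$$
With $v=\varepsilon(k+q/2)$, the coefficient of $c^\dagger_{k+q}c_k/L$ in $X(F)$ is
$$A_F(q,v)=\tfrac12\big[(1+v)\hat f_r(q)+(1-v)\hat f_l(q)\big].$$

At $T=0$, let $\mathcal B$ contain all $q\ne0$, so that $\hat{\tilde f}_\alpha=\hat f_\alpha\mathbf 1_{s_\alpha q<0}$. Then $X(F)=X(\tilde F)+X(\tilde F)^\dagger$, up to zero modes that annihilate the Fermi sea $\Phi_0$.

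For each $q$, at most $|q|L/2\pi$ transitions leave the Fermi sea. They all have $|v-\operatorname{sign}q|\le\varepsilon|q|/2$, and $A_{\tilde F}$ vanishes at $v=\operatorname{sign}q$. Therefore
$$\|X(\tilde F)\Phi_0\|^2\le\frac{C\varepsilon^2}L\sum_q|q|^3|\hat F(q)|^2\le C\varepsilon^2 .$$
Thus (B2) holds with $r=C\varepsilon$. Integrating (B3) and using part (a) proves Theorem 1(b).

### 3. The initial state at finite temperature

For $T>0$ take $\mathcal B=\{\kappa\le|q|\le1/\kappa\}$, with $\kappa$ small. Constants that involve $\tilde F$ may now depend on $\kappa$.

Because $h(k+q)-h(k)=qv$, cyclicity of the trace gives
$$\langle[c^\dagger_{k+q}c_k,W]\rangle_0=(1-e^{qv/T})\langle c^\dagger_{k+q}c_kW\rangle_0 .$$
The difference in (B2) is thus $\langle YW\rangle_0$, where $Y$ has coefficients $y=A_F-(1-e^{qv/T})A_{\tilde F}$. Let $n_F$ be the Fermi function. Wick's theorem gives
$$|\langle YW\rangle_0|^2\le\langle YY^\dagger\rangle_0=|\langle Y\rangle_0|^2+L^{-2}\sum_{q,k}|y|^2\,n_F(k+q)[1-n_F(k)].$$
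The product of Fermi factors is at most $\min(1,e^{-(d_k-|q|)/2T})$. There are three contributions.

- The mean is $\hat a(0)(\langle N\rangle_0/L-k_F/\pi)$. It is $O(\varepsilon)$, since particles and holes at distance $d$ from a Fermi point have energies $d\pm\varepsilon d^2/2$.
- For $q\in\mathcal B$, $y$ vanishes at $v=\pm1$. Hence $|y|\le C_\kappa\varepsilon(1+d_k)e^{C_\kappa\varepsilon d_k}$, and these terms give at most $C_\kappa\varepsilon^2$ for small $\varepsilon$.
- The other $q$ give at most $CL^{-1}\sum_{q\notin\mathcal B}(1+|q|)^3|\hat F|^2\le C(\kappa+1/L)$, with $C$ independent of $\kappa$.

Use (B3) and (B4), and let $L\to\infty$, $\varepsilon\to0$ and $\kappa\to0$, in that order. This yields
$$\lim_{\varepsilon\to0}\ \sup_t\ \limsup_{L\to\infty}\ |\langle W(F_t)\rangle_0-e^{-\Gamma_t(F)/2}|=0,$$
where $F$ again denotes the original test function. The thermal state has $\langle H_0\rangle_0\le C_TL$, so Theorem 1(a) applies. This proves the last statement of Theorem 2.

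## APPENDIX C: FERMION CORRELATION FUNCTIONS

### 1. Reduction to a sequence

If $\sum_i\nu_i\ne0$, then $\langle M\rangle_t=0$ by particle conservation. Suppose instead that $\mu=\sum_i\nu_is_{\alpha_i}\neq0$. Translation by $\pi/|\mu|k_F$ reverses the sign of $M$ and changes each $\varphi_i$ by $O(\varepsilon)$ in $L^2$. Hence $\langle M\rangle_t=O(\varepsilon)$. We may therefore assume that $M$ is neutral.

If the theorem fails, there are $\varepsilon_n\to0$, $t_n\le t_{\varepsilon_n}$ and $L_n\ge n(1+t_n)$ along which $|\langle M\rangle-G_{t_n}(M)|$ is bounded below. Pass to a subsequence on which $\cos2\omega t_n$ and $\sin2\omega t_n$ converge weak-$*$ in $L^\infty$.

Then $\Delta_{t_n}$ converges to a form $\Delta$ with bounded, rapidly decaying multipliers. Also $G_{t_n}(M)\to G(M)$, where $G=G_{\rm vac}e^{-\Delta(F_{\mathbf x})/2}$. The Riemann sums in Appendix B have errors $O((1+t_n)/L_n)$, so for every $F$,
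$$\langle W(F)\rangle_n\to e^{-[\Gamma_{\rm vac}(F)+\Delta(F)]/2}.\tag{C1}$$

### 2. Localization on a finite ring

Choose $\ell\ge20$ so that all $\varphi_i$ are supported in $(-\ell/8,\ell/8)$. Choose $\ell_n\in2\pi\varepsilon_n\mathbb N$ with $\ell_n\to\ell$. On the small ring of length $\ell_n$, take smooth real $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$. Let $\eta_1$ equal $1$ on $I=[-\ell/4,\ell/4]$ and be supported in $(-\ell/3,\ell/3)$.

Define a density matrix $\Omega_n$ on the small ring by the substitution
$$c(f)\mapsto c(\eta_1f)+\tilde c(\eta_2f).$$
The first operator acts on the evolved gas. The second anticommutes with it and acts on an independent Fermi sea on the small ring. Since $f\mapsto\eta_1f\oplus\eta_2f$ is an isometry, this defines a state by partial trace [18]. It agrees with the state of the gas on all observables supported in $I$.

Its excitation energy is
$$\operatorname{Tr}\Omega_nH_0=\langle E(\eta_1)\rangle_{\rm gas}+\langle E(\eta_2)\rangle_{\rm sea}+\frac\pi6(\ell_n^{-2}-L_n^{-2})\int\eta_1^2\le C,$$
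by (A5) and the energy bound of Appendix B.

Embed the Fock space of the small ring into that of the LM. Identify $k=s_\alpha(k_F+p)$ with the mode $(\alpha,p)$ for $p>-k_F$, and fill all lower modes. Labeling modes by half-integers, we obtain one Hilbert space for all $n$.

Since $|p|\le2|h(k)|$, the free LM energy of $\Omega_n$ is bounded. That Hamiltonian has finitely many states below any given energy. A subsequence therefore converges in trace norm to a density matrix $\Omega$.

The factors of $M$, acting on the embedded subspace, converge in norm to the smeared LM fields. Next extend $X(F)$ by zero outside this subspace. On each occupation-number vector $\Phi$,
$$X(F)\Phi\to X_{\rm LM}(F)\Phi .$$
Indeed, each fixed $q$ involves finitely many transitions, for which $v\to\pm1$. The tail in $q$ is uniformly small because $\hat F$ decays rapidly.

These vectors span a core of $X_{\rm LM}(F)$. Convergence on a core implies strong resolvent convergence, and hence strong convergence of the unitary groups [22]. Thus $W(F)\to W_{\rm LM}(F)$ strongly.

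Repeat the construction with the unevolved Fermi sea, and call the limit $\Omega'$. By Wick's theorem, its fermion correlators in $I$ are $G_{\rm vac}$. By (C1) and Theorem 1(b),
$$\operatorname{Tr}\Omega\,W_{\rm LM}(F)=e^{-\Delta(F)/2}\operatorname{Tr}\Omega'\,W_{\rm LM}(F)\qquad(\operatorname{supp}F\subset I).\tag{C2}$$

### 3. From currents to fermions

We use the bosonization identity [21], which holds between occupation-number vectors:
$$\psi_\alpha^\dagger(x)=\ell^{-1/2}S_\alpha\,e^{-2\pi is_\alpha x(N_\alpha+1/2)/\ell}\,e^{A^\dagger}e^{-A},\qquad A=\sum_{q>0}\frac{2\pi}{q\ell}e^{is_\alpha qx}J_\alpha(-q).$$
Here $J_\alpha(q)=\sum_p\psi^\dagger_\alpha(p+q)\psi_\alpha(p)$, and the unitary Klein factor $S_\alpha$ raises the charge $N_\alpha$ by one.

Let $\vartheta$ be an even smooth bump of unit integral, supported in $[-\frac12,\frac12]$. Define $\psi^\dagger_{\alpha,\delta}(x)$ by multiplying the $q$th term of $A$ by $\hat\vartheta(\delta q)$. These are smooth versions of the kink operators of Ref. [19]. They have three properties.

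(i) $\psi^\dagger_{\alpha,\delta}(x)$ is $z_\delta$ times a unitary operator, where
$$z_\delta^2=\ell^{-1}\exp\sum_{q>0}\frac{2\pi}{q\ell}\hat\vartheta(\delta q)^2\le C/\delta .$$

(ii) $\{\psi_{\alpha,\delta}^\dagger(x),\psi_{\alpha,\delta}(y)\}=0$ when $\delta<y-x<\ell-\delta$. For $\alpha=r$, exchanging the oscillator factors gives $e^{-i\pi+2\pi i(y-x)/\ell}$. Exchanging the zero-mode factors gives $e^{-2\pi i(y-x)/\ell}$, so the product is $-1$. The other branch is the mirror image.

(iii) A neutral product with widths $\delta_i$ is a number times $W_{\rm LM}(F_{\mathbf x,\boldsymbol\delta})$. Here $F_{\mathbf x,\boldsymbol\delta}$ is $F_{\mathbf x}$ with its $i$th step smoothed by $\vartheta$ over the width $\delta_i$. This follows by combining the exponentials.

By (i) and (ii), the smeared operators satisfy
$$\|\psi_{\alpha,\delta}(\varphi)\|^2\le\|\{\psi_{\alpha,\delta}(\varphi),\psi_{\alpha,\delta}(\varphi)^\dagger\}\|\le\frac C\delta\iint_{|x-y|\le\delta}|\varphi(x)\varphi(y)|\le C\|\varphi\|_2^2 .$$
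Their matrix elements between occupation-number vectors are polynomials in finitely many $\hat\vartheta(\delta q)$. They therefore converge weakly to $\psi_\alpha(\varphi)$ as $\delta\to0$.

Let $G^{\boldsymbol\delta}_\Omega$ be the average of the regularized product in $\Omega$. It is a multilinear form on $L^2$, bounded uniformly in $\boldsymbol\delta$. Sending the $\delta_i$ to zero one at a time, it converges to the fermion correlator $G_\Omega$. The same is true for $\Omega'$.

For $x_i\in(-\ell/8,\ell/8)$ and small widths, $F_{\mathbf x,\boldsymbol\delta}$ is supported in $I$. So (iii) and (C2) give
$$G^{\boldsymbol\delta}_\Omega(\mathbf x)=e^{-\Delta(F_{\mathbf x,\boldsymbol\delta})/2}\,G^{\boldsymbol\delta}_{\Omega'}(\mathbf x).$$

The exponential converges in $C^\infty$ as $\boldsymbol\delta\to0$, because the multipliers of $\Delta$ decay rapidly. Multiply it by a cutoff equal to $1$ on the supports of the $\varphi_i$, and expand it in a Fourier series in $\mathbf x$. The coefficients converge in $\ell^1$. Each term is a uniformly bounded multilinear form, evaluated on functions $\varphi_ie^{i\kappa_ix}$. We may thus take the iterated limit term by term, and obtain
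$$G_\Omega=e^{-\Delta(F_{\mathbf x})/2}\,G_{\rm vac}=G$$
on the test functions $\varphi_i$.

Along the subsequence, $\langle M\rangle_n\to G(M)$. This contradicts the choice of the sequence and proves Theorem 2. ∎
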